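# A short proof of the radiative transport limit for the Schrödinger equation with a long-range Gaussian potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gomez proved that the Wigner transform of a Schrödinger wave in a time-dependent Gaussian potential with long-range correlations converges in probability to the solution of a radiative transfer equation with a non-integrable kernel. We derive this theorem from one Gaussian integration by parts and the unitarity of the flow. The resulting inequality identifies the limit, proves self-averaging, and gives uniformity in time. The proof uses no correctors or martingales, and it removes two of the three integrability conditions in the original theorem.

## 1. Introduction

### 1.1. The theorem

Let $d\ge1$, and let $\widehat R_0,g\ge0$ be even measurable functions on $\mathbb R^d$. Put
$$
\mu(dp)=(2\pi)^{-d}\widehat R_0(p)\,dp,\qquad \nu(dp)=\frac{\mu(dp)}{g(p)}.
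$$
Let $V$ be a continuous, real, centred Gaussian field with
$$
\mathbb E[V(t,x)V(s,x')]=\int e^{-g(p)|t-s|}e^{ip\cdot(x-x')}\,\mu(dp).\tag{1}
$$
We assume that
$$
\int(1+|p|)^n\,\mu(dp)+\int|p|^n\,\nu(dp)<\infty\qquad\text{for all }n\ge1.\tag{H}
$$
If $\widehat R_0$ is integrable and compactly supported, as in [G1], then (H) is the single condition $\int|p|\,\nu(dp)<\infty$. The long-range case is $\nu(\mathbb R^d)=\infty$.

Fix $\gamma>0$. For $0<\epsilon<1$, put
$$
\delta=\epsilon^{1+\gamma},\qquad v_t(x)=\delta^{-1/2}V(t/\delta,x).
$$
Consider a mixture of solutions of
$$
i\epsilon\,\partial_t\phi+\tfrac{\epsilon^2}{2}\Delta\phi-\epsilon^{(1-\gamma)/2}V(t/\delta,x/\epsilon)\,\phi=0.
$$
Its Wigner transform $W_\epsilon(t,x,k)$ is real and solves
$$
\partial_tW_\epsilon+k\cdot\nabla_xW_\epsilon=K[v_t]W_\epsilon,\qquad W_\epsilon(0)=W_{0,\epsilon}.\tag{2}
$$
To define $K$, write $f(x,k)=(2\pi)^{-d/2}\int e^{ik\cdot y}\tilde f(x,y)\,dy$. For a function $a$ on $\mathbb R^d$, the operator $K[a]$ multiplies $\tilde f$ by
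$$
-i\big[a(x/\epsilon-y/2)-a(x/\epsilon+y/2)\big].\tag{3}
$$

The limit equation is
$$
\partial_tW+k\cdot\nabla_xW=\mathcal LW,\qquad W(0)=W_0,\tag{4}
$$
where
$$
\mathcal Lf(x,k)=\int\sigma(p)\big[f(x,k+p)-f(x,k)\big]dp,\qquad \sigma=\frac{2\widehat R_0}{(2\pi)^dg}.
$$

We write $\|\cdot\|$ for the norm of $L^2=L^2(\mathbb R^{2d})$, and $(f,f')=\int ff'$ for the **bilinear** pairing. A weak solution of (4) satisfies
$$
(W(t),\lambda)=(W_0,\lambda)+\int_0^t(W(s),A\lambda)\,ds,\qquad A=k\cdot\nabla_x+\mathcal L,
$$
for all $t\ge0$ and $\lambda\in C_c^\infty$. The weak topology on the ball $\mathcal B_r=\{\|f\|\le r\}$ is metrized by
$$
d_r(f,f')=\sum_{j\ge1}2^{-j}|(f-f',f_j)|,
$$
where $(f_j)$ is dense in $\mathcal B_r$.

**Theorem 1.** *Assume (H) and $\gamma>0$. Let $W_{0,\epsilon}\in\mathcal B_r$ be real and deterministic, and let $W_{0,\epsilon}\to W_0$ weakly in $L^2$. Then (4) has a unique weak solution $W$ that is bounded in $L^2$. For all $T,\eta>0$,*
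$$
\lim_{\epsilon\to0}\mathbb P\Big(\sup_{0\le t\le T}d_r\big(W_\epsilon(t),W(t)\big)>\eta\Big)=0.
$$

### 1.2. Earlier results

Gomez [G1, Theorem 2.2] proved Theorem 1 for $0<\gamma<1$ and compactly supported $\widehat R_0\in L^1$, assuming
$$
\int\Big(\frac{|p|}{g(p)}\Big)^j\mu(dp)<\infty\qquad\text{for }j=1,2,3.\tag{5}
$$
He used perturbed test functions and martingales. That method had been applied to related limits by Bal, Papanicolaou and Ryzhik [BPR1, BPR2] and by Fannjiang [Fa]. The sequel [G2] recalls the theorem in a setting that allows $\gamma=0$ and spectra with rapidly decaying tails. It treats other scalings by the same method.

I know of no other proof of the long-range theorem. The Duhamel method of Poupaud and Vasseur [PV] avoids correctors, but it requires a finite range of dependence in time.

### 1.3. What is new

The main contribution is the proof. The argument in [G1, Section 6] has eleven lemmas and three propositions. It uses two correctors, pseudogenerators, entropy bounds for Gaussian suprema, a martingale problem, and a collision series for uniqueness.

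The proof here has two lemmas. Lemma 2 is a single integration by parts, and Lemma 3 consists of two applications of dominated convergence. A second moment then gives convergence at each time, and a fourth moment makes it uniform. Uniqueness follows from an explicit Fourier formula.

Long-range correlations cause no difficulty in this approach. The mode $p$ has memory $1/g(p)$, and its action on a test function gains a factor $|p|$. Unitarity bounds every other factor. We can therefore pass to the limit one mode at a time, with majorant $|p|/g(p)$.

As a consequence, the conditions $j=2,3$ in (5) are unnecessary. For example, take $g=|p|^{2\beta}$ and $\widehat R_0=|p|^{2-2\alpha-d}\mathbf 1_{|p|\le1}$ with $\alpha<1$. Condition (5) requires $\alpha+3\beta<5/2$, while (H) requires only $\alpha+\beta<3/2$. The pair $(\alpha,\beta)=(3/4,2/3)$ satisfies only the latter.

The individual tools are known. Gaussian integration by parts for random evolutions is the Furutsu–Novikov formula [Fu, No]. Nathan and Rudner [NR, Appendix A] combine its operator analogue with unitarity to bound the Born–Markov error in open quantum systems. Black, Drogin and Hernández [BDH] use Gaussian integration by parts for resolvents of the Anderson model. The Fourier formula in Section 2.3 and the use of the Riemann–Lebesgue lemma for self-averaging have counterparts in [G1]. No result of these papers is assumed below.

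Sections 2–4 prove Theorem 1. Section 5 is a supplement on $\gamma=0$. The appendix constructs the flow of (2), whose existence [G1] takes for granted.

## 2. Preliminaries

Fix $T>0$, and let $\mathcal S$ be the Schwartz space on $\mathbb R^{2d}$. An operator is called *real* if it preserves real functions.

### 2.1. The operators $K$

The multiplier (3) is odd in $y$, so $(K[a]f,f')=-(f,K[a]f')$. Also $\|K[a]\|\le2\|a\|_\infty$, and $K[a]$ is real when $a$ is real. For deterministic $f$, (1) and (3) give
$$
\mathbb E\|K[v_t]f\|^2\le4\delta^{-1}\mu(\mathbb R^d)\,\|f\|^2.\tag{6}
$$

For the plane wave $a(x)=e^{ip\cdot x}$, write $K_p=K[a]$. Then
$$
K_p=-ie^{ip\cdot x/\epsilon}D_p,\qquad D_pf(x,k)=f(x,k-p/2)-f(x,k+p/2).
$$
Consequently, for $\lambda\in\mathcal S$,
$$
\|K_p\|\le2,\quad\ \|K_p\lambda\|\le|p|\,\|\nabla_k\lambda\|,\quad\ K_{-p}K_p=D_p^2,\quad\ \mathcal L\lambda=\int D_p^2\lambda\;\nu(dp).\tag{7}
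$$

### 2.2. The unitary flow

We use the following standard properties of (2), which are verified in the appendix.

Almost surely, $W_\epsilon(t)=U(t,0)W_{0,\epsilon}$, where $U=U^v$ is a strongly continuous, real, unitary propagator. In particular, $U$ preserves the pairing and $\|W_\epsilon(t)\|\le r$. If $\lambda_t$ is a $C^1$ path in $\mathcal S$, then $(W_\epsilon(t),\lambda_t)$ is absolutely continuous, and
$$
\frac d{dt}(W_\epsilon(t),\lambda_t)=\big(W_\epsilon(t),\ \dot\lambda_t+k\cdot\nabla_x\lambda_t-K[v_t]\lambda_t\big).\tag{8}
$$
Duhamel's formulas hold:
$$
U(t,s)f-f=\int_s^tU(t,u)\big(K[v_u]-k\cdot\nabla_x\big)f\,du\qquad(f\in\mathcal S),\tag{9}
$$
$$
U^{v+h}(t,0)-U^v(t,0)=\int_0^tU^v(t,u)K[h_u]U^{v+h}(u,0)\,du.\tag{10}
$$
Here $h_u(x)$ is any real continuous function that is bounded together with each of its $x$-derivatives.

By (10), $W_\epsilon(t)$ is differentiable with respect to the potential in the direction $h$, with the bounded derivative
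$$
\partial_hW_\epsilon(t)=\int_0^tU(t,u)K[h_u]W_\epsilon(u)\,du.\tag{11}
$$
We extend $\partial_h$ to complex $h$ by linearity.

### 2.3. The limit equation

In the Fourier variables $(\xi,y)$ dual to $(x,k)$, the operator $\mathcal L$ is multiplication by
$$
\Psi(y)=-2\int(1-\cos p\cdot y)\,\nu(dp)\le0.
$$
By (H), $\Psi$ is smooth and its derivatives of positive order are bounded. Hence
$$
\widehat{P_t\lambda}(\xi,y)=\exp\Big(\int_0^t\Psi(y-u\xi)\,du\Big)\widehat\lambda(\xi,y-t\xi)
$$
defines a semigroup of real contractions on $L^2$. For $\lambda\in\mathcal S$, the path $P_t\lambda$ is $C^1$ in $\mathcal S$, with derivative $AP_t\lambda=P_tA\lambda$. Thus $P_t^*W_0\in\mathcal B_r$ is a weak solution of (4).

Conversely, let $W$ be any weak solution bounded in $L^2$. By density, the weak formulation extends to test functions in $\mathcal S$. Then $\frac d{ds}(W(s),P_{t-s}\lambda)=0$, so
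$$
(W(t),\lambda)=(W_0,P_t\lambda).\tag{12}
$$
This proves existence and uniqueness.

## 3. Two lemmas

For a given $t$, abbreviate $U_\tau=U(t,t-\delta\tau)$. For real $\lambda\in\mathcal S$, define
$$
Q_\epsilon(t)\lambda=\int\mu(dp)\int_0^{t/\delta}e^{-g(p)\tau}\,U_\tau K_{-p}U_\tau^{-1}K_p\lambda\;d\tau,
$$
$$
b_\epsilon(\lambda)=\sup_{\|f\|\le1}\int|(f,K_p\lambda)|\,\nu(dp).
$$
Unitarity and (7) give the deterministic bound
$$
\max\big\{\|Q_\epsilon(t)\lambda\|,\ \|\mathcal L\lambda\|,\ b_\epsilon(\lambda)\big\}\le2\|\nabla_k\lambda\|\int|p|\,\nu(dp).\tag{13}
$$

The first lemma lets us replace the large term $-K[v_t]\lambda$ in (8) by the bounded term $Q_\epsilon(t)\lambda$.

**Lemma 2.** *Let $0\le s\le t\le T$, let $\lambda,\lambda'\in\mathcal S$ be real, and put*
$$
Z=(W_\epsilon(t),\lambda)-(W_\epsilon(s),\lambda').
$$
*For every integer $n\ge1$,*
$$
\Big|\mathbb E\Big[Z^n\big(W_\epsilon(t),\,K[v_t]\lambda+Q_\epsilon(t)\lambda\big)\Big]\Big|\le2nr^2\big(\|\lambda\|+\|\lambda'\|\big)\,b_\epsilon(\lambda)\,\mathbb E|Z|^{n-1}.
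$$

*Proof.* Put $\Phi=Z^nW_\epsilon(t)$ and
$$
h^p_u(x)=\delta^{-1}e^{-g(p)|t-u|/\delta}e^{-ip\cdot x}.
$$
Since $\int_0^t\|h^p_u\|_\infty\,du\le1/g(p)$, formula (11) gives
$$
\|\partial_{h^p}W_\epsilon(t)\|\le\frac{2r}{g(p)},\qquad|\partial_{h^p}Z|\le\frac{2r(\|\lambda\|+\|\lambda'\|)}{g(p)}.\tag{14}
$$

Take a real orthonormal basis $(e_j)$ of $L^2$, and set $G_j=(e_j,K[v_t]\lambda)$. This variable is real, centred, and jointly Gaussian with $v$. By (1), its covariance with $v$ is
$$
c^j_u(x):=\mathbb E[G_j\,v_u(x)]=\int(e_j,K_p\lambda)\,h^p_u(x)\,\mu(dp).
$$
By (H), $c^j$ is an allowed direction in (10).

If $\mathbb EG_j^2>0$, write $v=v'+G_jc^j/\mathbb EG_j^2$, where $v'$ is independent of $G_j$. Condition on $v'$ and apply the one-dimensional formula $\mathbb E[G\varphi(G)]=\mathbb E[G^2]\,\mathbb E[\varphi'(G)]$. This gives
$$
\mathbb E\big[(\Phi,e_j)G_j\big]=\mathbb E(\partial_{c^j}\Phi,e_j)=\int\mathbb E(\partial_{h^p}\Phi,e_j)\,(e_j,K_p\lambda)\,\mu(dp).
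$$
The second equality is Fubini's theorem in (11). If $\mathbb EG_j^2=0$, then $c^j=0$ and the same identity holds.

Now sum over $j$. By Cauchy–Schwarz, the sum on the left is dominated by $\|\Phi\|\,\|K[v_t]\lambda\|$, which is integrable by (6). The sum on the right is dominated by $C|p|/g(p)$, by (7) and (14). Hence
$$
\mathbb E(\Phi,K[v_t]\lambda)=\int\mathbb E(\partial_{h^p}\Phi,K_p\lambda)\,\mu(dp),\tag{15}
$$
where
$$
\partial_{h^p}\Phi=Z^n\,\partial_{h^p}W_\epsilon(t)+nZ^{n-1}(\partial_{h^p}Z)\,W_\epsilon(t).
$$

For the first term, substitute $u=t-\delta\tau$ and $W_\epsilon(u)=U_\tau^{-1}W_\epsilon(t)$ in (11):
$$
\partial_{h^p}W_\epsilon(t)=\int_0^{t/\delta}e^{-g(p)\tau}\,U_\tau K_{-p}U_\tau^{-1}W_\epsilon(t)\,d\tau.
$$
The operator $U_\tau K_{-p}U_\tau^{-1}$ is antisymmetric for the pairing. So the first term contributes exactly $-\mathbb E[Z^n(W_\epsilon(t),Q_\epsilon(t)\lambda)]$ to (15).

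By (14), the contribution of the second term has modulus at most
$$
2nr\big(\|\lambda\|+\|\lambda'\|\big)\,\mathbb E\Big[|Z|^{n-1}\int|(W_\epsilon(t),K_p\lambda)|\,\nu(dp)\Big].
$$
The inner integral is at most $r\,b_\epsilon(\lambda)$. ∎

**Lemma 3.** *Let $\lambda\in\mathcal S$ be real and let $0<t\le T$. As $\epsilon\to0$,*
$$
\text{(a)}\quad\mathbb E\|Q_\epsilon(t)\lambda-\mathcal L\lambda\|\to0,\qquad\qquad\text{(b)}\quad b_\epsilon(\lambda)\to0.
$$

*Proof.* (a) Fix $p$ and $\tau$. For small $\epsilon$ we have $\tau\le t/\delta$. By unitarity and (7),
$$
\|U_\tau K_{-p}U_\tau^{-1}K_p\lambda-D_p^2\lambda\|\le2\|(U_\tau-I)K_p\lambda\|+\|(U_\tau-I)D_p^2\lambda\|.\tag{16}
$$
For deterministic $f\in\mathcal S$, (9) and (6) give
$$
\mathbb E\|(U_\tau-I)f\|\le\tau\big(\delta\|k\cdot\nabla_xf\|+C\sqrt\delta\,\|f\|\big).
$$
Both $f=K_p\lambda$ and $f=D_p^2\lambda$ satisfy $\|f\|=O(1)$ and $\|k\cdot\nabla_xf\|=O(1/\epsilon)$. The expectation of (16) is therefore $O(\epsilon^\gamma+\sqrt\delta)$, which tends to zero.

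The left side of (16) is always at most $4|p|\,\|\nabla_k\lambda\|$, and $|p|e^{-g(p)\tau}$ is integrable for $d\tau\,\mu(dp)$. Since
$$
\mathcal L\lambda=\int\mu(dp)\int_0^\infty e^{-g(p)\tau}D_p^2\lambda\,d\tau,
$$
dominated convergence proves (a).

(b) Given $\|f\|\le1$, choose a measurable $\omega(p)$ of modulus one with $\omega(p)(f,K_p\lambda)\ge0$. Then
$$
\int|(f,K_p\lambda)|\,\nu(dp)\le\Big\|\int\omega(p)K_p\lambda\,\nu(dp)\Big\|.
$$
Square this inequality, expand the norm, and take the supremum over $f$:
$$
b_\epsilon(\lambda)^2\le\iint\Big|\int e^{i(p-p')\cdot x/\epsilon}\,D_p\lambda\,D_{p'}\lambda\;dx\,dk\Big|\,\nu(dp)\,\nu(dp').
$$
For $p\ne p'$, the inner integral tends to zero by the Riemann–Lebesgue lemma. It is bounded by $|p||p'|\,\|\nabla_k\lambda\|^2$. The diagonal $p=p'$ is a null set because $\nu$ has a density. Dominated convergence proves (b). ∎

## 4. Proof of Theorem 1

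Fix a real $\lambda\in\mathcal S$. The constants below are independent of $\epsilon$ and of the times in $[0,T]$. Estimate (6) justifies exchanging expectations and time integrals.

**Step 1: convergence at a fixed time.** Fix $t_*\le T$ and put
$$
\lambda_t=P_{t_*-t}\lambda,\qquad Z_t=(W_\epsilon(t),\lambda_t)-(W_{0,\epsilon},\lambda_0).
$$
Then $Z_0=0$ and $|Z_t|\le2r\|\lambda\|$. By (8),
$$
\dot Z_t=-\big(W_\epsilon(t),\,K[v_t]\lambda_t+\mathcal L\lambda_t\big).
$$
Lemma 2 with $n=1$ gives
$$
\mathbb EZ_{t_*}^2=2\int_0^{t_*}\mathbb E[Z_t\dot Z_t]\,dt\le C\int_0^{t_*}\Big(b_\epsilon(\lambda_t)+\mathbb E\|Q_\epsilon(t)\lambda_t-\mathcal L\lambda_t\|\Big)dt.
$$
The integrand is bounded by (13) and tends to zero by Lemma 3. Thus $\mathbb EZ_{t_*}^2\to0$. By weak convergence of the data and (12),
$$
(W_{0,\epsilon},\lambda_0)\to(W_0,P_{t_*}\lambda)=(W(t_*),\lambda).
$$
Hence $(W_\epsilon(t_*),\lambda)\to(W(t_*),\lambda)$ in mean square.

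**Step 2: uniformity in time.** Now fix $s$, and put $Z_t=(W_\epsilon(t)-W_\epsilon(s),\lambda)$ for $t\ge s$. By (8),
$$
\dot Z_t=\big(W_\epsilon(t),\,k\cdot\nabla_x\lambda+Q_\epsilon(t)\lambda\big)-\big(W_\epsilon(t),\,K[v_t]\lambda+Q_\epsilon(t)\lambda\big).
$$
The first term is bounded by (13), and $Z_t$ is bounded. Applying Lemma 2 to the second term gives
$$
|\mathbb E[Z_t^n\dot Z_t]|\le C_n\,\mathbb E|Z_t|^{n-1}.
$$
Taking $n=1$ and then $n=3$, we obtain
$$
\mathbb EZ_t^2\le C(t-s),\qquad\mathbb EZ_t^4\le C\int_s^t\mathbb EZ_u^2\,du\le C'(t-s)^2.
$$

Kolmogorov's criterion [Bi, Theorem 12.3] states that a family of continuous real processes is tight in $C[0,T]$ if its initial values are bounded and $\mathbb E|X_t-X_s|^4\le C|t-s|^2$ uniformly. So the processes $(W_\epsilon(\cdot),\lambda)$ are tight. By Step 1, their only possible limit in law is the deterministic function $(W(\cdot),\lambda)$. Therefore
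$$
\sup_{t\le T}|(W_\epsilon(t)-W(t),\lambda)|\to0\quad\text{in probability.}\tag{17}
$$

Since $\|W_\epsilon(t)-W(t)\|\le2r$, (17) extends by linearity and density to every $\lambda\in L^2$. Apply it to $f_1,\dots,f_N$. The remaining terms of the series defining $d_r$ sum to at most $2r^22^{-N}$, and $N$ is arbitrary. This proves Theorem 1. ∎

## 5. Supplement: the case $\gamma=0$

The arXiv version of [G1] sets this case aside because of its heavier algebra, while [G2] allows it for power-law spectra. Here it requires one more computation and a different uniqueness argument.

**Proposition 4.** *Let $\gamma=0$. Assume (H) and $\int|p|^2g(p)^{-2}\mu(dp)<\infty$. Then the conclusions of Theorem 1 hold with $\mathcal L$ replaced by*
$$
\mathcal L_0f(x,k)=\int\kappa(k,p)\big[f(x,k+p)-f(x,k)\big]\mu(dp),\qquad\kappa(k,p)=\frac{2g(p)}{g(p)^2+(k\cdot p+|p|^2/2)^2}.
$$

*Proof.* Lemma 2, Lemma 3(b) and the moment bounds in Step 2 did not use $\gamma>0$. Put $A_0=k\cdot\nabla_x+\mathcal L_0$.

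*The collision operator.* Let $S_tf(x,k)=f(x-tk,k)$. By (9), differentiating $U(t,u)S_{u-s}f$ in $u$ gives
$$
U(t,s)f-S_{t-s}f=\int_s^tU(t,u)K[v_u]S_{u-s}f\,du.
$$
By (6), $\mathbb E\|(U_\tau-S_{\epsilon\tau})f\|\le C\tau\sqrt\epsilon\,\|f\|$ for deterministic $f$. By unitarity, the inverses satisfy the same bound. So in the proof of Lemma 3(a) we may replace $U_\tau$ by $S_{\epsilon\tau}$. Direct substitution gives
$$
S_{\epsilon\tau}K_{-p}S_{-\epsilon\tau}K_p\lambda=\sum_\pm e^{i\tau p\cdot(k\pm p/2)}\Big[\lambda\big(x\pm\tfrac{\epsilon\tau p}2,k\pm p\big)-\lambda\big(x\pm\tfrac{\epsilon\tau p}2,k\big)\Big].
$$
Let $\epsilon\to0$, integrate against $e^{-g(p)\tau}d\tau\,\mu(dp)$, and change $p$ to $-p$ in the term with the minus sign. The result is $\mathcal L_0\lambda$. With the same majorant as before, Lemma 3(a) holds for $\mathcal L_0$.

*Limit points.* Put
$$
Z_t=(W_\epsilon(t)-W_{0,\epsilon},\lambda)-\int_0^t(W_\epsilon(u),A_0\lambda)\,du.
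$$
By (11), we still have $|\partial_{h^p}Z_t|\le C/g(p)$. The proof of Lemma 2 therefore applies to $Z_t$, with a different constant. As in Step 1, $\mathbb EZ_t^2\to0$.

Step 2, applied to a countable dense set of test functions, gives tightness of $W_\epsilon$ in $C([0,T];(\mathcal B_r,d_r))$, because $(\mathcal B_r,d_r)$ is compact. Each $Z_t$ is a continuous function of the path in this space. Using countably many $t$ and $\lambda$, we see that every limit law is carried by weak solutions with datum $W_0$. It remains to prove uniqueness.

*Uniqueness.* The kernel satisfies
$$
0\le\kappa\le2/g,\qquad\kappa(k+p,-p)=\kappa(k,p),\qquad|\nabla_k\kappa|\le2|p|/g^2.
$$
The first two properties show that $\mathcal L_0:H^1\to L^2$ is bounded, symmetric and nonpositive. Let $J$ be convolution with an even mollifier of radius $\rho$ on $\mathbb R^{2d}$. The third property shows that the commutator $B=A_0J-JA_0$ satisfies
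$$
\|Bf\|\le\rho\|\nabla_xf\|+2\rho\|\nabla_kf\|\int|p|^2g^{-2}\,d\mu\le C\rho\|\nabla f\|.
$$

Let $W$ be a real weak solution, bounded in $L^2$, with zero datum. Then $w=JW\in L^\infty_tH^1$ solves
$$
\partial_tw+k\cdot\nabla_xw=\mathcal L_0w+B^*W\in L^\infty_tH^{-1}.
$$
The usual $H^1$–$H^{-1}$ energy identity, applied to $S_{-t}w(t)$, gives
$$
\|w(t)\|^2=2\int_0^t\big[(w,\mathcal L_0w)+(W,Bw)\big]ds\le C\int_0^t\rho\,\|\nabla JW(s)\|\,ds.
$$
The operators $\rho\nabla J$ are uniformly bounded on $L^2$ and tend strongly to zero as $\rho\to0$. Hence $W=0$. ∎

## Appendix. The flow for fixed $\epsilon$

Since $V$ is unbounded, we justify Section 2.2 by truncation. Constants here may depend on $\epsilon$, $T$ and the realization. Write $\langle x\rangle=(1+|x|^2)^{1/2}$.

Call a real potential $v$ *admissible* if
$$
\int_0^T\sup_x\,\langle x\rangle^{-1/2}|\partial_x^\alpha v_t(x)|\,dt<\infty\qquad\text{for every multi-index }\alpha.
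$$
Admissible potentials form a vector space containing the directions $h$ in (10).

Our Gaussian potential is almost surely admissible. Indeed, by (H), all its spatial derivatives are stationary Gaussian fields of finite variance. For $\ell>2d$ and every $n$, the $W^{n,\ell}$ norm of $\langle x\rangle^{-1/2}v_t$ therefore has a finite $\ell$-th moment, independent of $t$. Sobolev embedding and Fubini's theorem give admissibility.

In the variables $X=(x,y)$ of (3), equation (2) reads
$$
i\partial_tw=\nabla_x\cdot\nabla_yw+q_tw,\qquad q_t(X)=v_t(x/\epsilon-y/2)-v_t(x/\epsilon+y/2).
$$
Let $q^N=\chi(X/N)q$, where $\chi$ is a smooth radial cutoff equal to one on the unit ball. For some $m\in L^1(0,T)$ independent of $N\ge1$,
$$
|\nabla q_t^N|\le m(t)\langle X\rangle,\qquad|q_t-q_t^N|\le N^{-1/2}m(t)\langle X\rangle.
$$
The Dyson series for $q^N$ converges in $L^2$ and in $\mathcal S$. It defines a unitary propagator $U_N$, which is real in the variables $(x,k)$ and satisfies the truncated versions of (8)–(10).

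Put $\|f\|_\Sigma=\|\langle X\rangle f\|+\|\nabla_Xf\|$. Commuting the equation with $X$ produces first derivatives of $w$, and commuting it with $\nabla_X$ produces $(\nabla q^N)w$. Gronwall's inequality thus gives $\|U_N(t,s)f\|_\Sigma\le C\|f\|_\Sigma$, uniformly in $N$ and in $s,t\in[0,T]$. Hence, for all $N,N'$,
$$
\int_0^T\|(q_u-q_u^N)U_{N'}(u,s)f\|\,du\le CN^{-1/2}\|f\|_\Sigma.\tag{18}
$$

By Duhamel's formula and (18), $U_N(t,s)f$ is Cauchy in $L^2$, uniformly in $s,t$. This holds first for $f\in\mathcal S$, and then for all $f\in L^2$ by density. The inverses $U_N(s,t)$ converge too, so the limit $U$ is a strongly continuous, real, unitary propagator. It depends measurably on $v$, as a limit of Dyson series. The integrated form of (8) and formulas (9) and (10) pass to the limit by dominated convergence.

Finally, let $W_\epsilon$ be any weak solution of (2) that is bounded in $L^2$. Testing it against $u\mapsto U_N(u,t)f$, with $f\in\mathcal S$, and using (18) gives
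$$
(W_\epsilon(t),f)=(W_{0,\epsilon},U_N(0,t)f)+O(N^{-1/2}).
$$
Thus $W_\epsilon(t)=U(t,0)W_{0,\epsilon}$.
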